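\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark.}}{\end{trivlist}}
\newenvironment{remarks}{\begin{trivlist}\item[]{\bf Remarks.}}{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}}{\hfill$\Box$\end{trivlist}}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{SCALING LIMITS OF CONTINUOUS-TIME BRANCHING PROCESSES FOR LARGE
INITIAL STATE: NECESSARY AND SUFFICIENT CONDITIONS}

\begin{abstract}
We determine all offspring distributions for which a Markov branching process
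with $n$ ancestors has a non-trivial limit as $n\to\infty$ after rescaling time
and space, and we find all the limits. On a suitable deterministic clock,
Neveu's continuous-state branching process arises from every infinite mean
offspring distribution with slowly varying truncated mean, explosive or not,
and from a corresponding class of critical distributions. For infinite mean we
also characterize when an affine normalization works without time scaling.
Besides Neveu's process, a $1$-stable L\'evy process then appears. Together with
a non-linear limit theorem, this settles the two boundary cases left open by
M\"ohle and Vetter.

\vspace{2mm}
\noindent Keywords: Branching process; explosion; infinite mean; Neveu's
continuous-state branching process; regular variation; stable law; weak convergence

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 60J80; 60F17
Secondary 60F05; 60J27
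\end{abstract}

\subsection{Introduction}
Consider a population in which every individual lives for an exponential time
with parameter $a\in(0,\infty)$ and is then replaced by a number of children
distributed as $\xi$, all lifetimes and family sizes being independent. Write
$Z_t^{(n)}$ for the population size at time $t$ when there are $n$ ancestors,
and put $Z:=Z^{(1)}$. The process may reach $\infty$ in finite time, in which
case it stays there. Background can be found in \cite[Chapter V]{harris} and
\cite[Chapter III]{an}. We keep the law of $\xi$ fixed and let $n\to\infty$.

M\"ohle and Vetter \cite{mv} proved three functional limit theorems for this
problem. The third one treats the case $m:=\me(\xi)=\infty$ and extends a result
of Kukla and M\"ohle \cite{km} on the fixation line of the Bolthausen--Sznitman
coalescent. Let $f$ be the generating function of $\xi$ and
$L(x):=x(1-f(1-1/x))$, $x\ge1$. The theorem says that
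$(n^{-e^{aAt}}Z_t^{(n)})_{t\ge0}$ converges to a variant of Neveu's process
\cite{neveu}, provided that the limits
\begin{equation}\label{AB}
A:=\lim_{x\to\infty}\frac{L(x)}{\log x},\qquad
B:=\lim_{x\to\infty}(L(x)-A\log x)
\end{equation}
exist with $A\in(0,\infty)$ and $B\in\rz$. The cases $A=0$ and $A=\infty$ are
left open, and for explosive processes only conditioned one-dimensional laws are
discussed.

We replace these hypotheses by necessary and sufficient conditions.
Theorem~\ref{main1} makes no assumption on $\xi$. It shows that
$Z_{t_n}^{(n)}/c_n$ has a non-trivial limit for some $t_n$ and some
$c_n\to\infty$ exactly when $m\in\{1,\infty\}$ and $|L-1|$ is regularly varying,
and that a functional limit theorem then holds. The limit is Neveu's process
whenever $|L-1|$ is slowly varying, whether $A$ is zero, positive, infinite or
does not exist. Theorem~\ref{main2} decides, for $m=\infty$, when centering and
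scaling produce a limit in the original time, and gives the limit for $A=0$.
Theorem~\ref{main3} covers all offspring distributions with $A=\infty$.

Scaling limits with many ancestors go back to Lamperti
\cite{lamperti1,lamperti2}; see also Grimvall \cite{grimvall}. For a non-zero
index of regular variation the sufficiency part of Theorem~\ref{main1} is of
this classical type, and we do not regard it as new. Our contribution there is
the case of index zero and the necessity part. Slack \cite{slack} proved a
related converse for critical Galton--Watson processes conditioned on survival.
Conditioned critical processes in the slowly varying regime were studied by
Nagaev and Wachtel \cite{nw} and by Lager{\aa}s and Sagitov \cite{ls}, who use a
non-linear time change for the reduced process. Neveu's process also appears
under a non-linear time change in branching Brownian motion with absorption
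\cite{ms}. The non-linear normalization and the martingale behind
Theorem~\ref{main3} are due to Grey \cite{grey}, following Darling
\cite{darling}, and were adapted to continuous state space by Foucart and Ma
\cite{fm}. These works let $t\to\infty$ for a fixed initial state. The behavior
close to the explosion time is the subject of \cite{hjp}. Our statements about
\cite{mv} refer to its arXiv version. The journal version and the thesis
\cite{vetter} may contain refinements, and we claim no priority for the mere
removal of the condition on $B$.

We always assume that $\pr(\xi=1)<1$. The extinction probability of $Z$ is
denoted by $q$, and $({\cal F}_t)_{t\ge0}$ is the natural filtration of
$Z^{(n)}$. Path spaces carry the Skorohod $J_1$ topology, and $e^{-\infty}:=0$.
For regular variation we refer to \cite{bgt}.

\subsection{Results}
All normalizations will be expressed through the functions
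\[
\Psi(\theta):=a\,\me\big(1-e^{-\theta(\xi-1)}\big),\quad\theta>0,\qquad
\ell(r):=e^r\Psi(e^{-r}),\quad r\in\rz.
\]
With $z:=e^{-r}(\xi-1)$ we have
\begin{equation}\label{ellprime}
\ell'(r)=ae^r\,\me\big(1-(1+z)e^{-z}\big)>0,
\end{equation}
and $\ell(r)\uparrow a(m-1)$ as $r\to\infty$. Moreover,
\begin{equation}\label{ellL}
\ell(\log x)=ax(e^{1/x}-1)(L(\tilde x)-1),\qquad
\tilde x:=(1-e^{-1/x})^{-1}\sim x.
\end{equation}
Hence $|L-1|$ is regularly varying with index $\beta$ if and only if
\begin{equation}\label{rv}
\lim_{r\to\infty}\frac{\ell(r+h)}{\ell(r)}=e^{\beta h}
\quad\mbox{locally uniformly in $h\in\rz$},
\end{equation}
and $A\in[0,\infty]$ exists if and only if $\ell(r)/r\to aA$. Let
$t\mapsto\phi_t(r)$ be the maximal solution of
\[
\frac{\partial}{\partial t}\phi_t(r)=\ell(\phi_t(r)),\qquad\phi_0(r)=r.
\]
It exists for all $t\le0$ by Lemma~\ref{flow} below. If $m=\infty$, then $\ell$
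is positive exactly on $(r_*,\infty)$, where
$r_*:=-\log(-\log q)\in[-\infty,\infty)$. For $r>r_*$ the solution then exists
up to the time $\zeta(r):=\int_r^\infty{\rm d}y/\ell(y)$, and $Z$ explodes with
positive probability if and only if $\zeta$ is finite.

\subsubsection{The classification of the scaling limits}
For $\beta\in[-1,1]$, $u\ge0$ and $\lambda>0$ put
\[
w_\beta(u,\lambda):=\big(1-e^{-u}+e^{-u}\lambda^\beta\big)^{1/\beta}\quad(\beta\ne0),
\qquad w_0(u,\lambda):=\lambda^{e^{-u}}.
\]
Let $X^\beta$ be the $[0,\infty]$-valued c\`adl\`ag Markov process with
$X_0^\beta=1$ and
\[
\me\big(e^{-\lambda X^\beta_{u+v}}\,\big|\,X_u^\beta\big)
=\exp\big(-X_u^\beta w_\beta(v,\lambda)\big).
\]
This is the continuous-state branching process (see \cite{club}) with mechanism
$(\lambda-\lambda^{1-\beta})/\beta$, to be read as $\lambda\log\lambda$ for
$\beta=0$. Thus $X^0$ is Neveu's process.

Let $m\in\{1,\infty\}$. If $m=1$, then $\ell$ increases from $-\infty$ to $0$.
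In both cases we can therefore define $\rho_n(u)$, for all large $n$ and all
$u\ge0$, by $\ell(\rho_n(u))=e^u\ell(\log n)$. Put
\begin{equation}\label{clock}
\tau_n(u):=\int_{\log n}^{\rho_n(u)}\frac{{\rm d}r}{\ell(r)},\qquad
X_u^{(n)}:=e^{-\rho_n(u)}Z^{(n)}_{\tau_n(u)},\qquad u\ge0.
\end{equation}
The clock $\tau_n$ is continuous and strictly increasing, $\tau_n(0)=0$ and
$\phi_{\tau_n(u)}(\log n)=\rho_n(u)$.

\begin{theorem}\label{main1}
For an arbitrary offspring distribution the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $m\in\{1,\infty\}$ and $|L-1|$ is regularly varying at infinity, with
index $\beta$ say.
\item[(ii)] There exist $t_n\ge0$ and $c_n\to\infty$ such that
$Z_{t_n}^{(n)}/c_n$ converges in distribution in $[0,\infty]$ to a non-constant
random variable $V$ with $\pr(0<V<\infty)>0$.
\end{enumerate}
In this case $\beta\in[-1,1]$, the process $X^{(n)}$ converges to $X^\beta$ in
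$D_{[0,\infty]}[0,\infty)$, and every limit $V$ in (ii) has Laplace transform
$\lambda\mapsto\exp(-c\,w_\beta(u,\lambda))$ for some $c,u\in(0,\infty)$.
\end{theorem}

\begin{remarks}
1. (The Neveu class) Neveu's process is the limit of $Z^{(n)}$ under some
deterministic change of time and scale if and only if $m\in\{1,\infty\}$ and
$|L-1|$ is slowly varying. For the necessity it is enough that a single sequence
$Z_{t_n}^{(n)}/c_n$ has a positive stable limit. Indeed, $c_n\to\infty$ is then
automatic, because $Z^{(n)}$ is integer valued, and $w_\beta(u,\cdot)$ is a
multiple of a power only for $\beta=0$.

2. (The condition in terms of $\xi$) With $s=1-1/x$ we have
$L(x)=\sum_{k\ge0}\pr(\xi>k)s^k$ and, if $m=1$,
\begin{equation}\label{series}
x(1-L(x))=\sum_{k\ge0}\me\big((\xi-k-1)^+\big)s^k.
\end{equation}
By Karamata's Tauberian theorem the Neveu class thus consists of the laws with
$m=\infty$ and slowly varying $\me(\xi\wedge x)$, and of those with $m=1$ and
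slowly varying $\me((\xi-x)^+)$. In these two cases
$L(x)\sim\me(\xi\wedge x)$ and $1-L(x)\sim\me((\xi-x)^+)$ respectively.
\end{remarks}

\begin{example}\label{logex}\rm
Let $\pr(\xi>x)\sim b|\gamma|x^{-1}(\log x)^{\gamma-1}$ with $b>0$ and
$\gamma\ne0$, and assume that $m=1$ if $\gamma<0$. Then
$|\ell(r)|\sim abr^\gamma$, so $X^{(n)}$ converges to Neveu's process for every
$\gamma$. For $u>0$,
\[
\rho_n(u)\sim e^{u/\gamma}\log n,\qquad
\tau_n(u)\sim\frac{|e^{u(1-\gamma)/\gamma}-1|}{ab|1-\gamma|}(\log n)^{1-\gamma}
\quad(\gamma\ne1),
\]
and $\tau_n(u)\to u/(ab)$ for $\gamma=1$. Only $\gamma=1$ gives
$A\in(0,\infty)$. For $\gamma>1$ the process explodes.
\end{example}

\subsubsection{The infinite mean case without time scaling}
Let $m=\infty$. For $r>r_*$ and $t>0$ put
\[
\Delta(r,t):=\frac{\ell(r+t\ell(r))}{\ell(r)}-1,\qquad
\varepsilon(r):=\Delta(r,1)>0.
\]

\noindent{\bf Condition N.} The limit $A$ in (\ref{AB}) exists and lies in
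$(0,\infty)$.

\vspace{2mm}
\noindent{\bf Condition S.} As $r\to\infty$, $\varepsilon(r)\to0$ and
$\Delta(r,t)/\varepsilon(r)\to t$ for every $t>0$.

\vspace{2mm}
\noindent Let $S$ be the spectrally positive $1$-stable L\'evy process with
$\me(e^{-\lambda S_t})=e^{t\lambda\log\lambda}$, $\lambda>0$.

\begin{theorem}\label{main2}
Suppose that $m=\infty$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Condition N or Condition S holds.
\item[(ii)] There exist $a_n(t)>0$ and $b_n(t)\in\rz$ such that the
finite-dimensional distributions of $((Z_t^{(n)}-b_n(t))/a_n(t))_{t>0}$ converge
to those of a real-valued process $(V_t)_{t>0}$ which is continuous in
probability and has non-degenerate marginals.
\end{enumerate}
Moreover, the following convergences hold in $D_\rz[0,\infty)$.
\begin{enumerate}
\item[a)] Under Condition N,
$\big(e^{-\phi_t(\log n)}Z_t^{(n)}\big)_{t\ge0}\to(X^0_{aAt})_{t\ge0}$.
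\item[b)] Under Condition S we have $A=0$ and, for any $d_n\to\infty$ with
$d_n\sim n\varepsilon(\log d_n)$,
\[
\Big(e^{-\phi_t(\log d_n)}Z_t^{(n)}-\frac{n}{d_n}\Big)_{t\ge0}\ \to\ S.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
A sequence $(d_n)$ exists, since $x/\varepsilon(\log x)$ is continuous and tends
to infinity. If $B$ exists in a), then $\ell(r)=aAr+a(B-1)+o(1)$ by
(\ref{ellL}). Hence $\phi_t(r)=e^{aAt}r+(e^{aAt}-1)(B-1)/A+o(1)$ locally
uniformly in $t$, and we recover the third theorem of \cite{mv}.
\end{remark}

\begin{example}\rm
In Example~\ref{logex} with $0<\gamma<1$, (\ref{ellprime}) gives
$\ell'(r)\sim ab\gamma r^{\gamma-1}$. Since $\ell(r)=o(r)$, it follows that
$\Delta(r,t)\sim t\ell'(r)$. So b) holds with
$d_n=ab\gamma n(\log n)^{\gamma-1}$.

Condition S does not force $\xi$ into a domain of attraction. Let
$\pr(\xi=2^k)=c2^{-k}k^{\gamma-1}$, $k\in\nz$, with $0<\gamma<1$ and $c$ the
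normalizing constant. The tail of $\xi$ is not regularly varying. By
(\ref{ellprime}), $\ell'(r)=r^{\gamma-1}(P(r)+o(1))$ with $P$ positive,
continuous and periodic. The interval $[r,r+t\ell(r)]$ has length $o(r)$ and
contains a growing number of periods, so Condition S holds.
\end{example}

\begin{example}\rm
The assumption $A=0$ alone yields no such limit. Let $\pr(\xi=k_j)=c2^j/k_j$,
$j\in\nz$, where $k_j:=2^{3^j}$. Then $L(x)\le\me(\xi\wedge x)=o(\log x)$, but
$\me(\xi\wedge k_j)/\me(\xi\wedge(k_j/2))\to4/3$. So $A=0$ and $L$ is not
regularly varying. Since Conditions N and S both imply (\ref{rv}) with
$\beta=0$, statement (ii) fails in both theorems.
\end{example}

\subsubsection{The case $A=\infty$ and the explosive case}
Explosion implies $A=\infty$, because $1/\ell$ is then eventually decreasing and
integrable. For $A=\infty$, Theorem~\ref{main2} rules out affine normalizations,
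so we turn to a non-linear one. Let $m=\infty$, let $T^{(n)}\in(0,\infty]$ be
the explosion time of $Z^{(n)}$, and define
\[
W_t^{(n)}:=\phi_{-(t\wedge T^{(n)})}\big(\log Z^{(n)}_{t\wedge T^{(n)}}\big)-\log n,
\qquad t\ge0,
\]
where $\phi_{-t}(\pm\infty)$ are understood as limits. As in \cite{grey},
$W_t^{(n)}$ converges almost surely as $t\to\infty$ to a finite random variable
$W_\infty^{(n)}$, and
\begin{equation}\label{gumbel}
\pr(W_\infty^{(n)}\le x)=\exp(-e^{-x}),\qquad x>r_*-\log n.
\end{equation}
A proof is included in Section~\ref{proof3}. By Neveu's theorem (\cite{neveu};
see also \cite[Eq.~(1)]{fm}), $W:=\lim_{u\to\infty}e^{-u}\log X_u^0$ exists
almost surely and has the standard Gumbel law.

\begin{theorem}\label{main3}
Suppose that $m=\infty$.
\begin{enumerate}
\item[a)] If $A=\infty$, then
$\sup_{t\ge\delta}|W_t^{(n)}-W_\infty^{(n)}|\to0$ in probability for every
$\delta>0$. Hence $(W_t^{(n)})_{t\ge\delta}$ converges to a process which is
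constant in time and Gumbel distributed.
\item[b)] If $L$ is slowly varying, then for every $\eta>0$
\begin{equation}\label{late}
\lim_{u\to\infty}\limsup_{n\to\infty}
\pr\Big(\sup_{t\ge\tau_n(u)}\big|W_t^{(n)}-e^{-u}\log X_u^{(n)}\big|>\eta\Big)=0,
\end{equation}
and $(X^{(n)},W_\infty^{(n)})\to(X^0,W)$ in distribution. If in addition $Z$
explodes, then
\[
\big(X^{(n)},\ \ell(\log n)(\zeta(\log n)-T^{(n)})\big)\ \to\ (X^0,W).
\]
\end{enumerate}
\end{theorem}

The table collects the results for Example~\ref{logex} with $\gamma>0$.
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
 & $0<\gamma<1$ & $\gamma=1$ & $\gamma>1$\\
\hline\hline
$A$ & $0$ & $b$ & $\infty$\\
\hline
$\lim_n\tau_n(u)$ & $\infty$ & $u/(ab)$ & $0$\\
\hline
limit on the clock $\tau_n$ & Neveu & Neveu & Neveu\\
\hline
limit in the original time & $1$-stable L\'evy & Neveu & Gumbel (non-linear)\\
\hline
\end{tabular}
\end{center}

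\subsection{Proofs concerning Theorem \ref{main1}}
Put $\Lambda_t(\theta):=-\log\me(e^{-\theta Z_t})$, a concave function of
$\theta>0$. A prime on $\phi_t$ or $\Lambda_t$ denotes the derivative in the
space variable.

\begin{lemma}\label{flow}
For $s,t\ge0$ and $r\in\rz$ we have $\Lambda_t(e^{-r})=e^{-\phi_{-t}(r)}$ and
\begin{gather}
\me\big(\exp(-e^{-r}Z_{s+t}^{(n)})\,\big|\,{\cal F}_s\big)
=\exp\big(-e^{-\phi_{-t}(r)}Z_s^{(n)}\big),\label{laplace}\\
\ell(\phi_{-t}(r))=\phi_{-t}'(r)\,\ell(r),\qquad0<\phi_{-t}'(r)\le1.\label{deriv}
\end{gather}
\end{lemma}
\begin{proof}
Since $\pr(Z_t=1)>0$, we have $0<\Lambda_t(\theta)<\infty$. The backward
equation $\partial_tF=a(f(F)-F)$ for $F=e^{-\Lambda_t(\theta)}$ reads
$\partial_t\Lambda_t=\Psi(\Lambda_t)$. So $R_t:=-\log\Lambda_t(e^{-r})$ solves
$\partial_tR_t=-\ell(R_t)$ with $R_0=r$, that is, $R_t=\phi_{-t}(r)$. The Markov
and branching properties give (\ref{laplace}). Both $\phi'_{-t}(r)$ and
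$\ell(\phi_{-t}(r))$ solve the linear equation
$\partial_ty=-\ell'(\phi_{-t}(r))y$, with initial values $1$ and $\ell(r)$. As
$\ell'>0$, (\ref{deriv}) follows.
\end{proof}

\begin{lemma}\label{bounded}
Let $m\in\{1,\infty\}$ and $K:=\log|\ell|$. On some interval $[r_0,\infty)$ the
function $K$ is monotone and $K'$ and $K''$ are bounded.
\end{lemma}
\begin{proof}
Monotonicity is clear. Since $K(r)=r+\log|\Psi(e^{-r})|$, it suffices to show
that $\theta\Psi'(\theta)$ and $\theta^2\Psi''(\theta)$ are
$O(|\Psi(\theta)|)$ as $\theta\to0$. For $\theta\le1$ and
$z:=\theta(\xi-1)\ge-1$,
\[
\Psi(\theta)=a\me(1-e^{-z}),\quad\theta\Psi'(\theta)=a\me(ze^{-z}),\quad
\theta^2\Psi''(\theta)=-a\me(z^2e^{-z}).
\]
Let $m=\infty$. The event $\{\xi=0\}$ contributes $O(\theta)=o(\Psi(\theta))$ to
each expectation, and for $z\ge0$ both $ze^{-z}$ and $z^2e^{-z}$ are at most a
constant times $1-e^{-z}$.

Let $m=1$. Then $\me(z)=0$, so $-\Psi(\theta)=a\me(e^{-z}-1+z)$ and
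$-\theta\Psi'(\theta)=a\me(z(1-e^{-z}))$. For $z\ge-1$ both $z(1-e^{-z})$ and
$z^2e^{-z}$ lie between $0$ and a constant times $e^{-z}-1+z$.
\end{proof}

\begin{proof} (of Theorem~\ref{main1})

{\bf Step 1.} (Convergence under (i)) If $m=\infty$, then $L$ is increasing and
$L(x)\le x$, so $\beta\in[0,1]$. If $m=1$, then $1-L$ is decreasing and
$x(1-L(x))$ is non-decreasing by (\ref{series}), so $\beta\in[-1,0]$.

Fix $v_0>0$. Since $\ell(\infty)\in\{0,\infty\}$, we have $\rho_n(u)\to\infty$
uniformly in $u\le v_0$. For $0\le u\le v\le v_0$ put $t:=\tau_n(v)-\tau_n(u)$ and
\[
G_n(h):=\phi_{-t}(\rho_n(v)+h)-\rho_n(u),\qquad h\in\rz.
\]
By (\ref{laplace}),
\[
\me\big(e^{-\lambda X_v^{(n)}}\,\big|\,{\cal F}_{\tau_n(u)}\big)
=\exp\big(-e^{-G_n(-\log\lambda)}X_u^{(n)}\big).
\]
We have $G_n(0)=0$, and hence $|G_n(h)|\le|h|$ by (\ref{deriv}). From
(\ref{deriv}), (\ref{rv}) and $\ell(\rho_n(u))/\ell(\rho_n(v))=e^{u-v}$ we obtain
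\[
G_n'(h)=\frac{\ell(\rho_n(u)+G_n(h))}{\ell(\rho_n(v)+h)}
=e^{u-v}e^{\beta(G_n(h)-h)}(1+o(1)),
\]
uniformly in $u$, $v$ and bounded $h$. Multiplying by $e^{-\beta G_n(h)}$ and
integrating gives, with the same uniformity,
\begin{equation}\label{Gn}
\int_0^{G_n(h)}e^{-\beta y}\dd y=e^{u-v}\int_0^he^{-\beta y}\dd y+o(1).
\end{equation}
Solving for $G_n$ shows that $e^{-G_n(-\log\lambda)}\to w_\beta(v-u,\lambda)$
locally uniformly in $(u,v,\lambda)$. By Lemma~\ref{criterion} in the appendix,
$X^{(n)}\to X^\beta$. The function $w_\beta(1,\cdot)$ is strictly increasing and
not proportional to $\lambda$, so (ii) holds with $t_n=\tau_n(1)$ and
$c_n=e^{\rho_n(1)}$.

\vspace{2mm}
{\bf Step 2.} (Two relations implied by (ii)) Assume (ii) and put
$U(\lambda):=-\log\me(e^{-\lambda V})$, $H(h):=-\log U(e^{-h})$ and
$y_n:=\log c_n$. By Lemma~\ref{flow}, the function which corresponds to $H$ when
$V$ is replaced by $Z_{t_n}^{(n)}/c_n$ is
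\[
H_n(h):=\phi_{-t_n}(y_n+h)-\log n.
\]
The maps $x\mapsto x^je^{-\lambda x}$ are bounded and continuous on
$[0,\infty]$. Therefore $H_n$, $H_n'$ and $H_n''$ converge pointwise to $H$,
$H'$ and $H''$.

Let $\alpha:=H'(0)=U'(1)/U(1)$. We have $\alpha>0$, since $\pr(0<V<\infty)>0$.
As $U$ is concave and non-negative, $\alpha\le1$, and equality would force
$U(\lambda)=U(1)\lambda$ on $(0,1]$. Since $V$ is not constant, $\alpha<1$.

By (\ref{deriv}),
\begin{equation}\label{key}
\ell(\log n+H_n(h))=H_n'(h)\,\ell(y_n+h).
\end{equation}
If $m<\infty$, letting $n\to\infty$ at $h=0$ gives $m-1=\alpha(m-1)$. Thus
$m\in\{1,\infty\}$, and Lemma~\ref{bounded} applies. Put $x_n:=\log n+H_n(0)$ and
$b:=-H''(0)/\alpha$. The logarithm of (\ref{key}) and its derivative at $h=0$ give
\begin{equation}\label{two}
K(y_n)=K(x_n)-\log\alpha+o(1),\qquad K'(y_n)=\alpha K'(x_n)+b+o(1).
\end{equation}
Since $x_n-x_{n-1}\to0$ and $K'$ is bounded, the first relation implies that
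$K(y_n)-K(y_{n-1})\to0$.

\vspace{2mm}
{\bf Step 3.} (Regular variation) Let $I$ be the set of limit points of $K'(r)$
as $r\to\infty$. It is a compact interval. Take $\gamma\in I\setminus\{0\}$ and
$r_j\to\infty$ with $K'(r_j)\to\gamma$. Let $n_j$ be the least $n$ with
$y_n\ge r_j$. Then $n_j\to\infty$ and $y_{n_j-1}<r_j\le y_{n_j}$, so the
monotonicity of $K$ gives $K(y_{n_j})-K(r_j)\to0$.

Since $K''$ is bounded, there is $\delta>0$ such that $|K'|\ge|\gamma|/2$ on
$[r_j,r_j+\delta]$ for all large $j$. Hence
\[
|K(y_{n_j})-K(r_j)|\ge\frac{|\gamma|}{2}\min(\delta,y_{n_j}-r_j).
\]
It follows that $y_{n_j}-r_j\to0$, and therefore $K'(y_{n_j})\to\gamma$. By
(\ref{two}), $K'(x_{n_j})\to(\gamma-b)/\alpha$, so this number belongs to $I$.
We have shown that
\[
I\setminus\{0\}\ \subseteq\ \alpha I+b.
\]
Since $\alpha<1$, the interval $I$ has length zero, say $I=\{\beta\}$. Thus
$K'(r)\to\beta$, which gives (\ref{rv}) and hence (i).

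\vspace{2mm}
{\bf Step 4.} (The form of the limit) Divide (\ref{key}) by its value at $h=0$
and use (\ref{rv}). Then $G:=H-H(0)$ satisfies
$G'(h)=\alpha e^{\beta(G(h)-h)}$ and $G(0)=0$. Integrating as in (\ref{Gn})
gives $U(\lambda)=U(1)w_\beta(u,\lambda)$ with $u:=-\log\alpha$.
\end{proof}

\subsection{Proofs concerning Theorem \ref{main2}}
From now on $m=\infty$. For $r>r_*$ put
\[
g(r,t):=\log\frac{\ell(\phi_t(r))}{\ell(r)}=\log\phi_t'(r),\qquad0\le t<\zeta(r),
\]
and $g(r,t):=\infty$ for $t\ge\zeta(r)$. The function $g(r,\cdot)$ increases
from $0$ to $\infty$ and inverts the clock: $\tau_n(g(\log n,t))=t$ for
$t<\zeta(\log n)$. For $s+t<\zeta(r)$,
\begin{equation}\label{cocycle}
g(r,s+t)=g(r,s)+g(\phi_s(r),t),\qquad
\phi_t(r)-r=\ell(r)\int_0^te^{g(r,y)}\dd y.
\end{equation}
In the explosive case $\zeta(r)\to0$, so $g(r,1)=\infty$ for all large $r$.

\begin{lemma}\label{transfer}
All limits below are taken as $r\to\infty$.
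\begin{enumerate}
\item[a)] Condition N implies $g(r,t)\to aAt$ for all $t$. Conversely, if
$g(r,t)\to\kappa t$ for all $t$, where $\kappa\in[0,\infty)$, then $A=\kappa/a$.
\item[b)] Condition S is equivalent to
\begin{equation}\label{Sg}
g(r,1)\to0\quad\mbox{and}\quad g(r,t)/g(r,1)\to t\quad\mbox{for all $t>0$}.
\end{equation}
It implies that $Z$ does not explode, that $A=0$, and that
$g(r+h,t)/\varepsilon(r)\to t$ locally uniformly in $(h,t)\in\rz\times[0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Under Condition N we have $\zeta=\infty$ and
\[
\log\frac{\phi_t(r)}{r}=\int_0^t\frac{\ell(\phi_s(r))}{\phi_s(r)}\dd s\to aAt.
\]
Since $\ell(r)\sim aAr$, the first claim follows. Conversely,
$\phi_1'(r)\to e^\kappa$ gives $\phi_1(r)/r\to e^\kappa$. By (\ref{cocycle}) and
bounded convergence,
$\ell(r)/r\to(e^\kappa-1)/\int_0^1e^{\kappa y}\dd y=\kappa$.

b) Let $0<t<t'$. Under either condition, for all large $r$,
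\[
r+t\ell(r)\le\phi_t(r)\le r+t'\ell(r).
\]
The lower bound holds because $\ell$ increases. Under Condition S the upper
bound holds because $\ell\le(1+o(1))\ell(r)$ on $[r,r+t'\ell(r)]$. Under
(\ref{Sg}) it follows from (\ref{cocycle}). Applying $\ell$ gives
\[
\Delta(r,t)\le e^{g(r,t)}-1\le\Delta(r,t').
\]
As $t'/t$ can be arbitrarily close to $1$, the two conditions are equivalent and
imply $g(r,1)\sim\varepsilon(r)$. They exclude explosion, and $A=0$ by a).

By monotonicity, (\ref{Sg}) holds locally uniformly in $t\ge0$. For
$0\le h\le h_0$ write $r+h=\phi_\sigma(r)$, where $\sigma\le h_0/\ell(r)\to0$. Then
\[
g(r+h,t)=g(r,\sigma+t)-g(r,\sigma)=(t+o(1))g(r,1),
\]
uniformly in $h$ and bounded $t$. In particular $g(r-h_0,1)\sim g(r,1)$.
Starting from $r-h_0$ instead of $r$ therefore covers negative $h$.
\end{proof}

\begin{proof} (of Theorem~\ref{main2}) Statements a) and b) are proved in the
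first two steps. They contain the implication (i)$\,\Rightarrow\,$(ii). The
converse takes up the remaining steps.

\vspace{2mm}
{\bf Step 1.} (Proof of a)) Under Condition N the function $L$ is slowly
varying, and the process in a) equals $(X^{(n)}_{g(\log n,t)})_{t\ge0}$. The maps
$g(\log n,\cdot)$ are homeomorphisms of $[0,\infty)$. By Lemma~\ref{transfer}
and monotonicity they converge locally uniformly to $t\mapsto aAt$. So a)
follows from Theorem~\ref{main1}.

\vspace{2mm}
{\bf Step 2.} (Proof of b)) Put $r:=\log d_n$ and let $S^{(n)}$ be the process
in b). Then $S_0^{(n)}=0$. For $s\le t$, (\ref{laplace}) gives
\[
\me\big(e^{-\lambda S_t^{(n)}}\,\big|\,{\cal F}_s\big)=\exp(k_n-w_nS_s^{(n)}),
\qquad k_n:=(\lambda-w_n)\frac{n}{d_n},
\]
where
\[
\log w_n:=\phi_s(r)-\phi_{s-t}(\phi_t(r)-\log\lambda)
=\int_0^{\log\lambda}\phi_{s-t}'(\phi_t(r)-h)\dd h.
\]
By (\ref{deriv}) we can write $\phi_t(r)-h=\phi_t(r')$ with $|r'-r|\le|h|$. By
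Lemma~\ref{transfer}~b) the integrand equals
\[
e^{g(r',s)-g(r',t)}=1-(t-s+o(1))\varepsilon(r).
\]
Hence $w_n=\lambda-\varepsilon(r)((t-s)\lambda\log\lambda+o(1))$, locally
uniformly in $(s,t,\lambda)$. Since $n\varepsilon(r)/d_n\to1$, we get
$w_n\to\lambda$ and $k_n\to(t-s)\lambda\log\lambda$ locally uniformly.
Lemma~\ref{criterion} yields $S^{(n)}\to S$.

\vspace{2mm}
{\bf Step 3.} (Consequences of one-dimensional convergence) Assume (ii). Then
$Z$ does not explode, since otherwise $\pr(Z_t^{(n)}=\infty)\to1$. Fix $t>0$.
The variable $Z_t\ge0$ has infinite mean and lies in the domain of attraction of
a stable law, whose index $\alpha=\alpha(t)$ must belong to $(0,1]$. By the
classical theory \cite[Section XVII.5]{feller}, $Q_t(x):=\pr(Z_t>x)$ is
regularly varying with index $-\alpha$, and
\begin{equation}\label{doa}
a_n(t)\to\infty,\qquad\frac{a_{n+1}(t)}{a_n(t)}\to1,\qquad
nQ_t(a_n(t))\to C_t\in(0,\infty).
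\end{equation}
Let $\mu(\theta):=\me(1-e^{-\theta Z_t})$. As $\theta\to0$, Karamata's theorem gives
\begin{align*}
\frac{\mu(\theta)}{Q_t(1/\theta)}
&=\int_0^\infty e^{-y}\frac{Q_t(y/\theta)}{Q_t(1/\theta)}\dd y\to\Gamma(1-\alpha),\\
\frac{\mu(\theta)-\theta\mu'(\theta)}{Q_t(1/\theta)}
&=\int_0^\infty ye^{-y}\frac{Q_t(y/\theta)}{Q_t(1/\theta)}\dd y\to\Gamma(2-\alpha),
\end{align*}
with $\Gamma(0):=\infty$. So $\theta\mu'/\mu\to\alpha$, the function $\mu$ is
regularly varying at $0$ with index $\alpha$, and $\mu^2=o(Q_t(1/\theta))$. From
$\Lambda_t=-\log(1-\mu)$ we get $\Lambda_t\sim\mu$ and
$\Lambda_t-\theta\Lambda_t'=\mu-\theta\mu'+O(\mu^2)$.

For $\theta=e^{-\phi_t(r)}$, Lemma~\ref{flow} gives
\begin{equation}\label{logder}
\Lambda_t(\theta)=e^{-r},\qquad\theta\Lambda_t'(\theta)=e^{-r}e^{-g(r,t)}.
\end{equation}
Therefore, as $r\to\infty$,
\begin{equation}\label{tail}
g(r,t)\to-\log\alpha(t),\qquad
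1-e^{-g(r,t)}\sim\Gamma(2-\alpha(t))\,e^rQ_t(e^{\phi_t(r)}).
\end{equation}
By (\ref{cocycle}) the non-negative function $-\log\alpha(t)$ is additive, so it
equals $\kappa t$ for some $\kappa\in[0,\infty)$. If $\kappa>0$, Condition N
holds by Lemma~\ref{transfer}~a).

Assume from now on that $\kappa=0$. Then $g(r,t)\to0$ and $\phi_t'(r)\to1$. Put
$r_n(t):=\phi_{-t}(\log a_n(t))$, which tends to infinity. From (\ref{doa}),
(\ref{tail}) and the regular variation of $Q_t$ we obtain
\begin{equation}\label{shift}
ne^{-r_n(t)}g(r_n(t),t)\to C_t,\qquad
\lim_{r\to\infty}\frac{g(r+h,t)}{g(r,t)}=1\ \mbox{ locally uniformly in $h$}.
\end{equation}

\vspace{2mm}
{\bf Step 4.} (Comparison of different times) We show that $r_n(s)-r_n(t)$ has a
finite limit for all $s,t>0$. Let $s<t$ and $Y_n:=(Z_s/a_n(s),Z_t/a_n(t))$. The
suitably centered sum of $n$ independent copies of $Y_n$ converges to
$(V_s,V_t)$. By the convergence theorem for triangular arrays
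\cite[Theorem 3.2.2]{ms2}, this limit is infinitely divisible, and its L\'evy
measure $\nu$ satisfies $n\pr(Y_n\in\cdot)\to\nu$ on $\nu$-continuity sets
bounded away from $0$. There is no Gaussian part, since both marginals are
$1$-stable.

Let $\Theta(x_1,x_2):=(1-e^{-x_1})(1-e^{-x_2})$. On $[0,\infty)^2$ we have
$\Theta(x)\le|x|^2$, and $\limsup_nn\me(|Y_n|^2;|Y_n|\le\delta)=O(\delta)$ by
Karamata's theorem. Hence $n\me(\Theta(Y_n))\to\int\Theta\dd\nu<\infty$. In the
same way, for $y\ge0$,
\[
J_n(y):=n\me\Big(\Theta\Big(\frac{Z_s}{a_n(s)},\frac{yZ_s}{a_n(s)}\Big)\Big)
\to J(y):=C_s\int_0^\infty\Theta(x,yx)\frac{{\rm d}x}{x^2}.
\]
Each $J_n$ is non-decreasing, and $J$ is an increasing homeomorphism of
$[0,\infty)$. Conditioning on $Z_s$ and using (\ref{laplace}) gives
\[
n\me(\Theta(Y_n))=J_n(z_n),\qquad\mbox{where}\quad
\log z_n:=\phi_s(r_n(s))-\phi_s(r_n(t)).
\]
Thus $z_n\to z:=J^{-1}(\int\Theta\dd\nu)\in[0,\infty)$. If $z>0$, then
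$r_n(s)-r_n(t)\to\log z$, because $\phi_s'\to1$ at infinity. If $z=0$, then
$\nu$ is concentrated on the axes, so $V_s$ and $V_t$ are independent.

Every $t>0$ has a neighborhood in which no $V_s$ is independent of $V_t$.
Otherwise, by continuity in probability, $V_t$ would be independent of itself
and hence degenerate. So the equivalence relation ``$r_n(s)-r_n(t)$ converges in
$\rz$'' has open classes. Since $(0,\infty)$ is connected, there is only one class.

\vspace{2mm}
{\bf Step 5.} (Condition S) By Step 4 and (\ref{shift}), the ratio
$g(r_n(1),t)/g(r_n(1),1)$ converges to some $\chi(t)\in(0,\infty)$. We have
$r_{n+1}(1)-r_n(1)\to0$ by (\ref{doa}) and (\ref{deriv}). Another use of
(\ref{shift}) therefore gives $g(r,t)/g(r,1)\to\chi(t)$ as $r\to\infty$.

We finish with a functional equation argument familiar from de Haan theory
\cite[Chapter 3]{bgt}. By (\ref{cocycle}) the limit
$\omega(s):=\lim_{r\to\infty}g(\phi_s(r),1)/g(r,1)\in[0,\infty)$ exists, and
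\[
\omega(s+t)=\omega(s)\omega(t),\qquad\chi(s+t)=\chi(s)+\omega(s)\chi(t).
\]
For fixed $r$, consecutive terms of the sequence $(g(\phi_j(r),1))_{j\ge0}$ have
limiting ratio $\omega(1)$. The terms tend to $0$, so $\omega(1)\le1$. Their sum
is $\lim_{j\to\infty}g(r,j)=\infty$, so $\omega(1)\ge1$. Thus $\omega=1$ on the
positive rationals. As $\chi(1)=1$, we get $\chi(t)=t$ for rational $t$, and for
all $t$ by monotonicity. This is (\ref{Sg}), so Condition S holds.
\end{proof}

\subsection{Proofs concerning Theorem \ref{main3}}\label{proof3}
The proof rests on an estimate, uniform in $n$, for the time which Grey's
martingale needs to settle.

\begin{lemma}\label{freeze}
Let $m=\infty$. Then $W_\infty^{(n)}$ exists almost surely, is finite and
satisfies (\ref{gumbel}). For $t\ge0$, $\eta>0$ and $N\in\nz$ with
$\log n-N\eta>r_*$,
\begin{equation}\label{grid}
\pr\Big(\sup_{s\ge t}|W_s^{(n)}-W_\infty^{(n)}|>\eta\Big)
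\le\pr(|W|\ge N\eta)+36\sum_{|j|\le N}e^{-g(\log n+j\eta,t)}.
\end{equation}
\end{lemma}
\begin{proof}
Write $R_t:=W_t^{(n)}+\log n$ and $T:=T^{(n)}$. For $r>r_*$ define
\[
M_t:=\exp\big(-e^{-\phi_t(r)}Z_t^{(n)}\big)\quad(t<\zeta(r)),\qquad
M_t:=1_{\{T>\zeta(r)\}}\quad(t\ge\zeta(r)).
\]
By (\ref{laplace}), $M$ is a martingale on $[0,\zeta(r))$. If $\zeta$ is finite,
then $\phi_{-s}(\infty)=\zeta^{-1}(s)$ for $s>0$. In particular
$\phi_{t-\zeta(r)}(\infty)=\phi_t(r)$ for $t<\zeta(r)$, and (\ref{laplace}) gives
$\pr(T>\zeta(r)\,|\,{\cal F}_t)=M_t$. So $M$ is a right-continuous
$[0,1]$-valued martingale on $[0,\infty)$.

We claim that
\begin{equation}\label{event}
\{R_t\ge r\}=\{M_t\le1/e\},\qquad t\ge0.
\end{equation}
Indeed, for $t<\zeta(r)$ both events equal $\{\log Z_t^{(n)}\ge\phi_t(r)\}$, and
for $t\ge\zeta(r)$ both equal $\{T\le\zeta(r)\}$.

For $t<\zeta(r)$ put $\theta:=e^{-\phi_t(r)}$ and $y:=ne^{-r}$. By the concavity
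of $\Lambda_t$ and (\ref{logder}),
\[
\me(M_t-M_t^2)=e^{-y}-e^{-n\Lambda_t(2\theta)}
\le e^{-y}n\theta\Lambda_t'(\theta)=ye^{-y}e^{-g(r,t)}\le e^{-g(r,t)}.
\]
For $t\ge\zeta(r)$ the left-hand side vanishes. Since $g(r,t)\to\infty$ as
$t\to\infty$, the limit $M_\infty$ takes values in $\{0,1\}$, and
$\pr(M_\infty=1)=M_0=\exp(-ne^{-r})$.

By (\ref{event}), almost surely, $1_{\{R_t\ge r\}}$ is eventually constant for
every rational $r>r_*$. On $\{T<\infty\}$ the process $R$ is itself eventually
constant. On $\{T=\infty\}$ we have
$R_t\ge\phi_{-t}(-\infty)=-\log(-\log\pr(Z_t=0))\to r_*$. Hence $R_t$ converges
almost surely to some $R_\infty\in[r_*,\infty]$. The inclusions
$\{R_\infty<r\}\subseteq\{M_\infty=1\}\subseteq\{R_\infty\le r\}$ and the
continuity of $r\mapsto\exp(-ne^{-r})$ give (\ref{gumbel}), and also the
finiteness of $R_\infty$.

Next, $\me((M_\infty-M_t)^2)=\me(M_t-M_t^2)\le e^{-g(r,t)}$. By Doob's
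inequality, $\sup_{s\ge t}|M_s-M_t|<1/6$ outside an event of probability at most
$36e^{-g(r,t)}$. There $|M_s-M_\infty|\le1/3<1/e$ for all $s\ge t$, so
$1_{\{R_s\ge r\}}$ is constant on $[t,\infty)$ by (\ref{event}).

Apply this with $r=\log n+j\eta$, $|j|\le N$. If all these indicators are
constant on $[t,\infty)$ and $|W_\infty^{(n)}|<N\eta$, then $W^{(n)}$ stays in
one interval $[j\eta,(j+1)\eta)$ from time $t$ on. Together with (\ref{gumbel})
this proves (\ref{grid}).
\end{proof}

\begin{proof} (of Theorem~\ref{main3})
a) Let $r>\max(r_*,0)$. Either $g(r,\delta)=\infty$, or
$\phi_\delta(r)\ge r+\delta\ell(r)$ gives
$e^{g(r,\delta)}\ge\delta\ell(\phi_\delta(r))/\phi_\delta(r)$. Since $A=\infty$,
we conclude that $g(r,\delta)\to\infty$ as $r\to\infty$. Now let $n\to\infty$
and then $N\to\infty$ in (\ref{grid}) with $t=\delta$.

b) Fix $u>0$. By (\ref{Gn}) with $\beta=0$, applied to the clock times $0$ and $u$,
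\begin{equation}\label{lin}
\phi_{-\tau_n(u)}(\rho_n(u)+h)-\log n\to e^{-u}h
\end{equation}
locally uniformly in $h$. As $X_u^{(n)}\to X_u^0$ in distribution and
$0<X_u^0<\infty$ almost surely, it follows that
\begin{equation}\label{WX}
W^{(n)}_{\tau_n(u)}-e^{-u}\log X_u^{(n)}\to0\quad\mbox{in probability}.
\end{equation}
Inverting (\ref{lin}) shows that
$\phi_{\tau_n(u)}(\log n+x)=\rho_n(u)+e^ux+o(1)$ for fixed $x\in\rz$. By
(\ref{rv}), therefore, $g(\log n+x,\tau_n(u))\to u$. So (\ref{grid}) yields
\[
\limsup_{n\to\infty}\pr\Big(\sup_{t\ge\tau_n(u)}|W_t^{(n)}-W_\infty^{(n)}|>\eta\Big)
\le\pr(|W|\ge N\eta)+36(2N+1)e^{-u}.
\]
Letting $u\to\infty$ and then $N\to\infty$, and using (\ref{WX}), we obtain
(\ref{late}).

For fixed $u$, Theorem~\ref{main1} gives
$(X^{(n)},e^{-u}\log X_u^{(n)})\to(X^0,e^{-u}\log X_u^0)$. The right-hand side
tends to $(X^0,W)$ as $u\to\infty$. By (\ref{late}) and the approximation
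theorem \cite[Theorem 3.2]{billingsley}, $(X^{(n)},W_\infty^{(n)})\to(X^0,W)$.

In the explosive case $\pr(T^{(n)}<\infty)\to1$, and on this event
$T^{(n)}=\zeta(\log n+W_\infty^{(n)})$. Hence
\[
\ell(\log n)(\zeta(\log n)-T^{(n)})
=\int_0^{W_\infty^{(n)}}\frac{\ell(\log n)}{\ell(\log n+x)}\dd x.
\]
By (\ref{rv}) and the tightness of $(W_\infty^{(n)})_n$, the difference between
this integral and $W_\infty^{(n)}$ tends to $0$ in probability.
\end{proof}

\subsection{Appendix}
The following criterion adapts a standard argument for branching processes to
time-inhomogeneous and to centered processes.

\begin{lemma}\label{criterion}
For $n\in\nz\cup\{\infty\}$ let $\Xi^{(n)}$ be a c\`adl\`ag process with values
in $E:=(-\infty,\infty]$, starting at a common point $x_0\in\rz$ and adapted to
a filtration $({\cal G}_t^{(n)})_{t\ge0}$. Suppose that
\[
\me\big(e^{-\lambda\Xi_t^{(n)}}\,\big|\,{\cal G}_s^{(n)}\big)
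=\exp\big(k_n(s,t,\lambda)-w_n(s,t,\lambda)\Xi_s^{(n)}\big),
\qquad0\le s\le t,\ \lambda>0,
\]
with deterministic $k_n\in\rz$ and $w_n>0$. Assume that $k_n\to k_\infty$ and
$w_n\to w_\infty$ locally uniformly, and that the limits are continuous with
$k_\infty(s,s,\lambda)=0$ and $w_\infty(s,s,\lambda)=\lambda$. If all the
processes are non-negative, or if $w_\infty(s,t,\lambda)\equiv\lambda$, then
$\Xi^{(n)}\to\Xi^{(\infty)}$ in $D_E[0,\infty)$.
\end{lemma}
\begin{proof}
Put $Y:=Y^{(n)}:=e^{-\Xi^{(n)}}$ and ${\cal G}_s:={\cal G}_s^{(n)}$, so that
$\me(Y_t^\lambda\,|\,{\cal G}_s)=e^{k_n}Y_s^{w_n}$. Successive conditioning
shows that all mixed moments $\me(\prod_{i=1}^jY_{t_i}^{\lambda_i})$ with
$\lambda_i>0$ converge to those of $Y^{(\infty)}$.

Fix $t_0>0$ and put $Y^*:=\sup_{s<t_0}Y_s$. We claim that
$\limsup_n\me((Y^*)^3)<\infty$. For non-negative processes this is clear. In the
other case $w_n(s,t_0,4)\ge3$ for all $s\le t_0$ and large $n$. So
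$Y_s^3\le1+C\,\me(Y_{t_0}^4\,|\,{\cal G}_s)$ with a constant $C$, and the claim
follows from Doob's $L^2$ inequality, since $\me(Y_{t_0}^8)$ is bounded in $n$.

For $s\le t<t_0$,
\[
\me\big((Y_t-Y_s)^2\,\big|\,{\cal G}_s\big)
=e^{k_n(s,t,2)}Y_s^{w_n(s,t,2)}-2e^{k_n(s,t,1)}Y_s^{1+w_n(s,t,1)}+Y_s^2.
\]
Note that $\sup_{y\ge0}|e^ky^w-y^2|/(1+y^3)\to0$ as $(k,w)\to(0,2)$. Hence there
are numbers $\eta_n(\delta)$ with $\lim_{\delta\to0}\limsup_n\eta_n(\delta)=0$
such that, for $t-s\le\delta$,
\[
\me\big((Y_t-Y_s)^2\,\big|\,{\cal G}_s\big)\le\eta_n(\delta)(1+Y_s^3)
\le\me\big(\gamma_n(\delta)\,\big|\,{\cal G}_s\big),
\]
where $\gamma_n(\delta):=\eta_n(\delta)(1+(Y^*)^3)$ satisfies
$\lim_{\delta\to0}\limsup_n\me(\gamma_n(\delta))=0$. This bound and the
tightness of the marginals imply that $(Y^{(n)})_n$ is relatively compact
\cite[Chapter 3, Theorem 8.6 and Remark 8.7]{ek}.

By uniform integrability, every subsequential limit has the same mixed moments
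as $Y^{(\infty)}$ at all times outside a countable set. As a function of
$(\lambda_1,\ldots,\lambda_j)\in(0,\infty)^j$, such a moment is the Laplace
transform of the law of $(-\log Y_{t_i})_{i\le j}$ restricted to $\rz^j$, and so
it determines this restriction. The same holds for every subset of the times.
By inclusion and exclusion the whole finite-dimensional law is determined. Thus
$Y^{(n)}\to Y^{(\infty)}$. Since $-\log:[0,\infty)\to E$ is a homeomorphism, the
lemma follows.
\end{proof}

\end{document}
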